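\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\calE}{{\mathcal E}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\trdeg}{trdeg}

\title{An Euler--Jacobi formula and the density of exponential points}
\author{Claude}
\date{Autonomous unpublished manuscript}

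\begin{document}

\begin{abstract}
 Zilber's conjecture predicts that a free and rotund variety meets every translate of the graph of the exponential map in a Zariski dense set.
 We show that almost every translate which meets such a variety meets it infinitely often, and that the intersection is Zariski dense when the variety is perfectly rotund.
 When no subtorus preserves the variety, the counting function of the intersection grows at least linearly, which is best possible.
 These results follow from an Euler--Jacobi formula for systems of exponential equations that requires no nondegeneracy at infinity.
\end{abstract}

\maketitle

\section*{Introduction}

P\'olya~\cite{Polya} showed that the number of zeros of an exponential sum in a disc grows linearly with the radius, unless the sum has only one term.
For systems of equations, even the existence of solutions is unknown.
A system of equations in $z_1,\dotsc,z_n$ and their exponentials defines a subvariety $V$ of $\CC^n\times(\CC^\times)^n$.
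Zilber~\cite{Zilber} conjectured that $V$ meets the graph of the exponential map whenever it is free and rotund.
This conjecture implies that the intersection is Zariski dense in $V$.
Bays and Kirby~\cite{BK} proved that it also implies the quasiminimality of the complex exponential field.

The main known cases restrict the projection of $V$ to $\CC^n$.
It may be dominant~\cite{AKM,BM} or a curve~\cite{MM}, or $V$ may be the product of a linear space with a subvariety of the torus~\cite{Gallinaro}.
The hypotheses of the conjecture are invariant under translation, so it makes the same prediction for each translate
\[
   \Gamma_c\ =\ \{(z,c\,e^z)\mid z\in\CC^n\}\,,\qquad c\in(\CC^\times)^n\,,
\]
of the graph.
For an arbitrary rotund variety, Kirby~\cite{Kirby} showed that the translates which meet $V$ include an open set of values of $c$.
His argument is local and gives one point on each of these translates.
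We know of no earlier result which shows, for every free and rotund variety of dimension $n$, that even one translate meets it infinitely often.

We settle this question of infinitude for general translates.
Let $V$ be irreducible of dimension $n$.
For almost every $c$ such that $V\cap\Gamma_c$ is nonempty, we prove the following.
\begin{enumerate}
 \item If $V$ is free and rotund, then $V\cap\Gamma_c$ is infinite (Corollary~\ref{C:infinite}).
 \item If no subtorus preserves $V$, then the Nevanlinna counting function of $V\cap\Gamma_c$ grows at least linearly (Theorem~\ref{Th:growth}).
 \item If $V$ is free and perfectly rotund, then $V\cap\Gamma_c$ is Zariski dense in $V$ (Theorem~\ref{Th:dense}).
\end{enumerate}
Nothing further is assumed about the projections of $V$, its singularities, or its behavior at infinity.
In particular, $V$ may encode equations with nested exponentials.

The Euler--Jacobi formula gives linear relations among the solutions of a polynomial system.
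Its toric version is due to Khovanskii~\cite{Khovanskii}; see~\cite{DD} for systems with zeros at infinity.
We prove such a formula for the points of $V\cap\Gamma_c$ (Theorem~\ref{Th:EJ}).
It implies that no decaying entire function of small exponential type vanishes at all but one of these points, and so they cannot be sparse.
The formula needs a top-degree form on $V$ which decays along the whole toric boundary after multiplication by a monomial with real exponents.
We construct this form in Theorem~\ref{Th:forms}, which is a toric counterpart of a result of Ein and Lazarsfeld~\cite{EL} on subvarieties of abelian varieties.

Our results fall short of Zilber's conjecture.
We do not control the exceptional null set, so we obtain nothing for a prescribed value of $c$.
We also do not prove that almost every translate meets $V$, nor Zariski density for varieties that are not perfectly rotund.

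Section~\ref{S:rotund} fixes notation and bounds the number of solutions from above.
Section~\ref{S:forms} is algebraic and constructs the decaying forms.
We prove the Euler--Jacobi formula and the linear lower bound in Section~\ref{S:EJ}, and deduce Zariski density in Section~\ref{S:dense}.

\section{Exponential points and rotund varieties}\label{S:rotund}

Set $T=(\CC^\times)^n$ and $G=\CC^n\times T$, with coordinates $(z,w)$.
Varieties in $G$ are closed and irreducible.
We write $|\cdot|$ for the $\ell^1$-norm on $\RR^n$ and $\CC^n$, and $\Log w=(\log|w_1|,\dotsc,\log|w_n|)$.
For $a\in\RR^n$, set $|w^a|=e^{\langle a,\Log w\rangle}$.
Null sets in $T$ refer to Haar measure.

An integer matrix $M$ with $n$ columns gives the homomorphism $(z,w)\mapsto(Mz,w^M)$.
Let $M{\cdot}V$ be the Zariski closure of the image of $V$.

\begin{definition}
 A variety $V\subset G$ is \emph{free} if neither $\langle\ell,z\rangle$ nor $w^\ell$ is constant on $V$ for any nonzero $\ell\in\ZZ^n$.
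 It is \emph{rotund} if $\dim M{\cdot}V\geq\rank M$ for all $M$.
 It is \emph{perfectly rotund} if $\dim V=n$ and $\dim M{\cdot}V>\rank M$ whenever $0<\rank M<n$.
 We say that \emph{a subtorus preserves $V$} if $V$ is invariant under $\{0\}\times H$ for some subtorus $H\subset T$ of positive dimension.\hfill$\diamond$
\end{definition}

From now on $\dim V=n$.
The set $V\cap\Gamma_c$ is the fiber over $c$ of the holomorphic map
\[
   \delta\ \colon\ V\ \longrightarrow\ T\,,\qquad \delta(z,w)\ =\ w\,e^{-z}\,.
\]
The invariant form $dc/c=\bigwedge_j dc_j/c_j$ pulls back to the algebraic form
\[
   \Omega\ =\ \bigwedge_{j=1}^n\Bigl(\frac{dw_j}{w_j}-dz_j\Bigr)\,.
\]
Let $\Omega_k$ be this product with its $k$th factor omitted.
For $n$-forms $\eta$ and $\eta'$, we write $|\eta|\,|\eta'|$ for the measure $|\eta\wedge\overline{\eta'}|$.

\begin{proposition}[Ax~\cite{Ax}]\label{P:Ax}
 Let $y_1,\dotsc,y_s$ be germs of holomorphic functions on a complex manifold that are linearly independent over $\QQ$ modulo constants.
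 Then $\CC(y_1,\dotsc,y_s,e^{y_1},\dotsc,e^{y_s})$ has transcendence degree at least $s$ plus the generic rank of their Jacobian matrix.
\end{proposition}

The next result shows that our theorems concern a set of translates of positive measure.

\begin{proposition}[Kirby~\cite{Kirby}]
 If $V$ is rotund, then $\Omega$ does not vanish identically on $V$.
 Thus $\delta(V)$ has nonempty interior.
\end{proposition}

\begin{proof}
 Otherwise the fiber of $\delta$ at a very general point $x\in V$ is a smooth germ of dimension $s\geq1$.
 Let the rows of $M$ be a basis for those $\ell\in\ZZ^n$ with $\langle\ell,z\rangle$ constant on this germ.
 By Proposition~\ref{P:Ax}, its Zariski closure has dimension at least $n-\rank M+s$.
 But it lies in the fiber of $V\to M{\cdot}V$ through $x$, whose dimension is at most $n-\rank M$.
\end{proof}

The image under $\delta$ of a proper subvariety of $V$ is a null set.
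Hence, for almost every $c$, all points of $V\cap\Gamma_c$ are smooth points of $V$ at which $\Omega\neq0$.
Call such a value $c$ \emph{regular}.
For regular $c$, let $n_c(R)$ be the number of points of $V\cap\Gamma_c$ with $|z|\leq R$.
The \emph{counting function} is
\[
   N_c(R)\ =\ \int_1^R n_c(r)\,\frac{dr}{r}\ =\
   \sum_{\substack{(z,w)\in V\cap\Gamma_c\\ |z|\leq R}}\log\frac{R}{\max(1,|z|)}\,.
\]

\begin{lemma}\label{L:upper}
 There is a constant $C$ such that $n_c(R)\leq CR^n$ for all regular $c$ and all $R\geq1$.
 For every compact set $Q\subset T$ and all $j,k$, the integral of $|dz_j\wedge\Omega_k|^2$ over $\delta^{-1}(Q)\cap\{|z|\leq R\}$ is $O(R^{n+2})$.
\end{lemma}

\begin{proof}
 The region $|z|\leq R$ is covered by $O(R^n)$ sets of the form $z=2\pi i\lambda+z'$, where $\lambda\in\ZZ^n$ and $\operatorname{Im}z'\in[0,2\pi]^n$.
 On each of them, a fiber of $\delta$ is given by
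 \[
    (2\pi i\lambda+z',w)\in V\,,\qquad w\ =\ c\,e^{z'}\,.
 \]
 With $(\lambda,c)\in\RR^n\times T$ as parameters, this family of sets is definable in the o-minimal structure $\RR_{\rm an,exp}$~\cite{DM}.
 Its members therefore have a uniformly bounded number of isolated points, which proves the first statement.

 The same argument bounds the isolated points in the fibers of the map with coordinates $z_j$ and $\delta_i$ for $i\neq k$.
 The measure $|dz_j\wedge\Omega_k|^2$ is the pullback of Haar measure under this map, and the image of our region has measure $O(R^2)$.
 The second statement follows by change of variables.
\end{proof}

\section{Decaying forms on subvarieties of tori}\label{S:forms}

Let $X$ be a smooth connected projective variety of dimension $m$ with nonzero rational functions $w_1,\dotsc,w_n$.
For $a\in\RR^n$, a rational $m$-form $\eta$ is \emph{$a$-integrable} if $\int_X|w^a|^2|\eta|^2<\infty$.
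This is a birational notion.
We may therefore assume that each $w_j$ is a morphism to $\PP^1$ and that their zeros and poles lie in a divisor with simple normal crossings.

For a prime divisor $D$, set $\nu_D=(\ord_Dw_1,\dotsc,\ord_Dw_n)\in\ZZ^n$.
Integrating in local coordinates shows that $\eta$ is $a$-integrable if and only if
\begin{equation}\label{Eq:integrable}
   \ord_D\eta+\langle a,\nu_D\rangle\ >\ -1\qquad\mbox{for every prime divisor $D$.}
\end{equation}
For a fixed form $\eta$, this condition is open in $a$.
The $a$-integrable forms are the sections of
\[
   \omega(a)\ =\ \omega_X\Bigl(\sum_D\lceil\langle a,\nu_D\rangle\rceil\,D\Bigr)\,.
\]

\begin{lemma}\label{L:fibers}
 Let $f\colon X\to\PP^r$ be a morphism and let $F$ be a component of the fiber over a very general point of $f(X)$.
 If $F$ has a nonzero $a$-integrable form, then $f_*\omega(a)\neq0$.
\end{lemma}

\begin{proof}
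 The fiber is smooth and transverse to the strata of the normal crossing divisor.
 By adjunction, $\omega(a)$ restricts to the corresponding sheaf of $F$.
 There are only countably many sheaves $\omega(a)$.
 For a very general fiber, the generic rank of each $f_*\omega(a)$ on $f(X)$ is thus the dimension of the space of sections of $\omega(a)$ on that fiber.
\end{proof}

Call $X$ \emph{nondegenerate} if, for every nonzero $\rho\in\ZZ^n$, the forms $d\log w^k$ with $k\in\ZZ^n$ and $\langle k,\rho\rangle=0$ span the cotangent space of $X$ at a general point.
A smooth model of a subvariety of $T$ is nondegenerate exactly when that subvariety has finite stabilizer.

\begin{theorem}\label{Th:forms}
 If $X$ is nondegenerate, then it has a nonzero $a$-integrable form for all $a$ in some nonempty open subset of\/ $\RR^n$.
\end{theorem}

The last step of the proof, which multiplies a twisted holomorphic form by a one-form, is modeled on the generic vanishing argument of Green and Lazarsfeld~\cite{GL}.

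\begin{proof}
 As~\eqref{Eq:integrable} is open, it suffices to find one value of $a$.
 We use induction on $m$, the case $m=0$ being trivial.
 When $m>0$, we may assume that $f=w_n\colon X\to\PP^1$ is not constant.
 Write $a=(a',s)\in\RR^{n-1}\times\RR$.
 A component of a very general fiber of $f$ is nondegenerate, and integrability on it does not depend on $s$.
 By induction and Lemma~\ref{L:fibers}, there is a nonempty open set of $a'$ for which the vector bundle $\calE_s=f_*\omega(a',s)$ on $\PP^1$ is nonzero for all $s$.

 We choose a rational point $a'$ in this open set with the following property.
 \begin{equation}\label{Eq:oneLine}
   \mbox{For each $s$, the vectors $\nu_D$ with $\langle(a',s),\nu_D\rangle\in\ZZ$ lie on one line through the origin.}
 \end{equation}
 For this, consider the finitely many linearly independent pairs of vectors $\nu_D$.
 In the integer span of each pair, pick a nonzero vector of the form $(\nu',0)$.
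 Then~\eqref{Eq:oneLine} holds as soon as $\langle a',\nu'\rangle\notin\ZZ$ for each of these vectors.

 The sheaves $\calE_s$ all agree over $\CC^\times$.
 Indeed, the coefficient of $D$ in $\omega(a',s)$ depends on $s$ only when $D$ lies over $0$ or $\infty$.
 Over $0$ it is a nondecreasing left-continuous step function of $s$, and over $\infty$ it is a nonincreasing right-continuous step function.
 The jumps form a discrete set of rational numbers.
 Since $\calE_{s+1}=w_n^{-1}\calE_s$, the stalk at $0$ is not constant in $s$.
 Hence there are a rational number $s$ and a slightly larger number $s'$ such that $\calE_{s'}$ has a strictly larger stalk at $0$ than $\calE_s$ and the same stalk at $\infty$.
 Then $\chi(\calE_{s'})>\chi(\calE_s)$.

 If $\chi(\calE_{s'})>0$, then $\omega(a',s')$ has a nonzero section and we are done.
 Otherwise $\chi(\calE_s)<0$, so that $H^1(\PP^1,\calE_s)\neq0$.
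 Set $a=(a',s)\in\QQ^n$.
 The Leray spectral sequence gives $H^1(X,\omega(a))\neq0$, and Serre duality gives
 \begin{equation}\label{Eq:nonzero}
    H^{m-1}\Bigl(X,\ \calO_X\bigl(-{\textstyle\sum_D}\lceil\langle a,\nu_D\rangle\rceil D\bigr)\Bigr)\ \neq\ 0\,.
 \end{equation}

 Choose a positive integer $q$ with $qa\in\ZZ^n$.
 Let $Y\to X$ be the normalized cyclic cover $u^q=w^{qa}$, which may be disconnected.
 It has rational singularities, and multiplication by $u^{-1}$ identifies the sheaf in~\eqref{Eq:nonzero} with an eigensheaf of the direct image of $\calO_Y$~\cite[\S3]{EV}.
 Let $\widetilde Y$ be an equivariant projective resolution of $Y$.
 By~\eqref{Eq:nonzero}, the character of $u^{-1}$ occurs in $H^{m-1}(\widetilde Y,\calO)$.
 By Hodge symmetry, the character of $u$ occurs among the holomorphic $(m{-}1)$-forms on $\widetilde Y$.
 So there is a nonzero rational $(m{-}1)$-form $\sigma$ on $X$ such that $u\sigma$ is holomorphic on $\widetilde Y$.

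 Let $\rho\in\ZZ^n$ span a line as in~\eqref{Eq:oneLine}.
 As $X$ is nondegenerate, there is some $k\in\ZZ^n$ with $\langle k,\rho\rangle=0$ such that
 \[
    \eta\ =\ \sigma\wedge d\log w^k\ \neq\ 0\,.
 \]
 We verify~\eqref{Eq:integrable}.
 Let $D'$ be a prime divisor of $Y$ over $D$, with ramification index $r$.
 Then
 \[
    \ord_{D'}(u\eta)+1\ =\ r\,\bigl(\ord_D\eta+\langle a,\nu_D\rangle+1\bigr)\,.
 \]
 If $\langle k,\nu_D\rangle=0$, then $d\log w^k$ and $u\eta$ are regular along $D'$, so both sides are positive.
 If $\langle k,\nu_D\rangle\neq0$, then $u\eta$ has at most a simple pole along $D'$, so both sides are nonnegative.
 In this case $\nu_D$ is not a multiple of $\rho$.
 Thus $\langle a,\nu_D\rangle\notin\ZZ$, and the right side is not zero.
\end{proof}

We apply this to the fibers of the projection of $V$ to $\CC^n$.

\begin{corollary}\label{C:form}
 Suppose that no subtorus preserves $V$.
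 Then there are a nonzero rational $n$-form $\eta$ on $V$, a vector $a\in\RR^n$, a number $\epsilon>0$, and an integer $N\geq0$ such that the cube $a+[-\epsilon,\epsilon]^n$ contains no lattice point and
 \begin{equation}\label{Eq:L2}
    \int_V |w^a|^2\,e^{2\epsilon|\Log w|}\,(1+|z|)^{-2N}\,|\eta|^2\ <\ \infty\,.
 \end{equation}
\end{corollary}

\begin{proof}
 Let $X$ be a smooth projective model of $V$ on which $z$ extends to a morphism $f\colon X\to\PP^n$ and each $w_j$ extends to a morphism to $\PP^1$.
 Let $P$ be the pullback under $f$ of the hyperplane at infinity.
 We may assume that $P$ and the divisors of the $w_j$ lie in one divisor with simple normal crossings.

 Let $F$ be a component of a very general fiber of $f$ and let $\rho\in\ZZ^n$ be nonzero.
 At a general point of $F$, a tangent vector to $F$ that is annihilated by all $d\log w^k$ with $\langle k,\rho\rangle=0$ is a multiple of the invariant vector field $(0,\rho)$.
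 This field is not generically tangent to $V$, as its subtorus does not preserve $V$.
 Hence $F$ is nondegenerate.

 By Theorem~\ref{Th:forms} and Lemma~\ref{L:fibers}, $f_*\omega(a)\neq0$ for some $a\notin\ZZ^n$.
 For large $N$, the sheaf $f_*\omega(a)\otimes\calO(N)$ has a nonzero section.
 This is a rational form $\eta$ with
 \[
    \ord_D\eta+\langle a,\nu_D\rangle+N\ord_DP\ >\ -1\qquad\mbox{for every $D$.}
 \]
 For small $\epsilon$, these inequalities persist when $a$ is replaced by $a+b$ with $b\in\{\pm\epsilon\}^n$.
 As $e^{\epsilon|\Log w|}$ is the maximum of $|w^b|$ over such $b$, we obtain~\eqref{Eq:L2}.
\end{proof}

\section{The Euler--Jacobi formula}\label{S:EJ}

Suppose that no subtorus preserves $V$, and fix $\eta,a,\epsilon,N$ as in Corollary~\ref{C:form}.
Set $K=N+n+2$.
An entire function $\varphi$ on $\CC^n$ is \emph{admissible} if $|\varphi|$ is bounded by a constant multiple of
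\[
   h(z)\ =\ e^{\epsilon|\re z|}\,(1+|z|)^{-K}\,.
\]
The \emph{weight} of a general point $x=(z,w)$ of $V$ is
\[
   \mu(x)\ =\ e^{\langle a,z\rangle}\,\frac{\eta}{\Omega}(x)\,.
\]
If $\Omega$ vanishes identically, then almost every fiber of $\delta$ is empty and the results of this section hold trivially.
Otherwise, for almost every $c$, all points of $V\cap\Gamma_c$ have finite nonzero weight.

\begin{theorem}\label{Th:EJ}
 For almost every $c\in T$, the sum of $|\mu(x)|\,h(z)$ over $x=(z,w)\in V\cap\Gamma_c$ is finite.
 If $\varphi$ is admissible, then for almost every $c\in T$,
 \begin{equation}\label{Eq:EJ}
    \sum_{x\in V\cap\Gamma_c}\mu(x)\,\varphi(z)\ =\ 0\,.
 \end{equation}
\end{theorem}

The sum is the trace of a holomorphic form under $\delta$, as in Griffiths's treatment of Abel's theorem~\cite{Griffiths}.
Here $\delta$ is not proper, and the decay of the form takes the place of properness.

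\begin{proof}
 For $y\in\RR^n$, let $U_y=\{c\in T : |\Log c-y|<1\}$.
 These sets have equal Haar measure.
 The constants $C$ below do not depend on $y$.
 As $\re z=\Log w-\Log\delta$, we have
 \[
    |e^{\langle a,z\rangle}|\,e^{\epsilon|\re z|}\ \leq\
    C\,e^{-\langle a,y\rangle+\epsilon|y|}\;|w^a|\,e^{\epsilon|\Log w|}\qquad\mbox{on $\delta^{-1}(U_y)$.}
 \]
 Set $\Theta=|e^{\langle a,z\rangle}|\,h(z)\,|\eta|$.
 By~\eqref{Eq:L2},
 \begin{equation}\label{Eq:Theta}
    \int_{\delta^{-1}(U_y)}(1+|z|)^{2n+4}\,\Theta^2\ \leq\ C\,e^{2(-\langle a,y\rangle+\epsilon|y|)}\,.
 \end{equation}
 By Lemma~\ref{L:upper}, the sum of $(1+|z|)^{-2n-4}$ over a regular fiber of $\delta$ is uniformly bounded.
 So the integral of $(1+|z|)^{-2n-4}|\Omega|^2$ over $\delta^{-1}(U_y)$ is at most $C$.
 Changing variables and applying the Cauchy--Schwarz inequality gives
 \begin{equation}\label{Eq:L1}
    \int_{U_y}\ \sum_{x\in V\cap\Gamma_c}|\mu(x)|\,h(z)\ \Bigl|\frac{dc}{c}\Bigr|^2
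    \ =\ \int_{\delta^{-1}(U_y)}\Theta\,|\Omega|\ \leq\ C\,e^{-\langle a,y\rangle+\epsilon|y|}\,.
 \end{equation}
 This proves the first statement.
 It also shows that the left side of~\eqref{Eq:EJ} is a locally integrable function $\tau(c)$.

 We next show that $\tau$ is holomorphic.
 Let $\widetilde V\to V$ be a proper resolution of singularities.
 By~\eqref{Eq:L2}, $\eta$ is locally square integrable on $\widetilde V$ and hence has no poles there.
 Thus $\theta=e^{\langle a,z\rangle}\varphi(z)\eta$ is a holomorphic $n$-form on $\widetilde V$ with $|\theta|\leq C\Theta$.
 Let $\beta$ be a smooth $(0,n{-}1)$-form on $T$ with compact support $Q$.
 Then
 \begin{equation}\label{Eq:pairing}
    \int_T\tau\,\frac{dc}{c}\wedge\overline\partial\beta\ =\ \int_{\widetilde V}\theta\wedge\delta^*\overline\partial\beta\,,
 \end{equation}
 and the second integral converges absolutely by~\eqref{Eq:L1}.

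 Let $\chi$ be a smooth function on $\CC^n$ which equals $1$ for $|z|\leq1$ and vanishes for $|z|\geq2$.
 Set $\chi_R(z)=\chi(z/R)$.
 The form $\chi_R\,\theta\wedge\delta^*\beta$ has compact support in $\widetilde V$, because $w=\delta e^z$ stays in a compact subset of $T$ when $z$ is bounded and $\delta\in Q$.
 By Stokes' theorem,
 \[
    \int_{\widetilde V}\chi_R\,\theta\wedge\delta^*\overline\partial\beta\ =\
    \pm\int_{\widetilde V}\overline\partial\chi_R\wedge\theta\wedge\delta^*\beta\,.
 \]
 The last integrand is supported in $\delta^{-1}(Q)\cap\{R\leq|z|\leq2R\}$.
 It is bounded there by a constant multiple of $\Theta\sum_{j,k}|dz_j\wedge\Omega_k|$.
 On this region, the $L^2$-norm of $\Theta$ is $O(R^{-n-2})$ by~\eqref{Eq:Theta}, and that of $dz_j\wedge\Omega_k$ is $O(R^{(n+2)/2})$ by Lemma~\ref{L:upper}.
 Letting $R\to\infty$ shows that~\eqref{Eq:pairing} vanishes.
 Hence $\tau$ agrees almost everywhere with a holomorphic function $\sum_{k\in\ZZ^n}t_kc^k$ on $T$.

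 Cauchy's formula, averaged over the compact tori in $U_y$, and~\eqref{Eq:L1} give constants $C_k$ with
 \[
    |t_k|\ \leq\ C_k\,e^{-\langle k+a,y\rangle+\epsilon|y|}\qquad\mbox{for all $y\in\RR^n$.}
 \]
 As $-k$ does not lie in $a+[-\epsilon,\epsilon]^n$, we have $|k_j+a_j|>\epsilon$ for some $j$.
 Sending $y$ to infinity along the $j$th axis, with the sign of $k_j+a_j$, shows that $t_k=0$.
\end{proof}

\begin{example}
 On the line $1+w_1+w_2=0$, the form $dw_1/(w_1w_2)$ is $a$-integrable exactly when $a$ lies in the open triangle $a_1,a_2>0$, $a_1+a_2<1$.
 Let $V$ be the product of the parabola $(z_1,z_2)=(t,t^2)$ with this line, and take $\eta=dt\wedge dw_1/(w_1w_2)$.
 The points of $V\cap\Gamma_c$ are the zeros of $g(t)=1+c_1e^t+c_2e^{t^2}$.
 At these points $\eta/\Omega=1/(w_1+2tw_2)=1/g'(t)$, so that~\eqref{Eq:EJ} reads
 \[
    \sum_{g(t)=0}\frac{e^{a_1t+a_2t^2}\,\varphi(t,t^2)}{g'(t)}\ =\ 0\,.\eqno{\diamond}
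 \]
\end{example}

\subsection{The number of exponential points}

\begin{theorem}\label{Th:growth}
 Let $V\subset G$ have dimension $n$ and suppose that no subtorus preserves $V$.
 There is a constant $\kappa>0$ such that, for almost every $c\in T$, either $V\cap\Gamma_c$ is empty or
 \[
    \liminf_{R\to\infty}\frac{N_c(R)}{R}\ \geq\ \kappa\,.
 \]
\end{theorem}

\begin{proof}
 For a positive integer $k$, set
 \[
    \psi_k(z)\ =\ \prod_{j=1}^n\Bigl(\frac{\sinh(\epsilon z_j/k)}{\epsilon z_j/k}\Bigr)^k\,.
 \]
 These entire functions tend to $1$ pointwise as $k\to\infty$.
 We have $|\sinh(\xi)/\xi|\leq e^{|\re\xi|}\min(1,|\xi|^{-1})$, and some coordinate of $z$ has modulus at least $|z|/n$.
 Therefore
 \begin{equation}\label{Eq:psi}
    |\psi_k(z)|\ \leq\ e^{\epsilon|\re z|}\Bigl(\frac{nk}{\epsilon|z|}\Bigr)^k\,.
 \end{equation}
 In particular, $p\psi_k$ is admissible for every polynomial $p$ of degree at most $k-K$.
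 These functions span a space of countable dimension.
 So, outside one null set of values $c$, the identity~\eqref{Eq:EJ} holds for all of them, all weights are nonzero, and $S=\sum|\mu(x)|h(z)$ is finite.

 Fix such a regular value $c$ with $V\cap\Gamma_c\neq\emptyset$.
 List its points as $x^0,x^1,\dotsc$, with additive coordinates $z^0,z^1,\dotsc$.
 These are distinct, as $w=ce^z$.
 For each $i\geq1$, choose a linear form $\ell_i$ with $|\ell_i(v)|\leq|v|$ for all $v$ and $\ell_i(z^0-z^i)=|z^0-z^i|$.
 For large $R$, define
 \[
    p(z)\ =\ \prod_{i\geq1,\ |z^i|\leq R}\frac{\ell_i(z-z^i)}{|z^0-z^i|}
    \qquad\mbox{and}\qquad k\ =\ \Bigl\lfloor\frac{\epsilon R}{en}\Bigr\rfloor\,.
 \]
 Let $q=\deg p$.
 If $q>k-K$, then $N_c(4R)\geq q\log4\geq k-K$.

 Suppose instead that $q\leq k-K$.
 All but finitely many $i$ satisfy $|z^0-z^i|\geq\frac12\max(1,|z^i|)$.
 Hence there is a constant $C$, independent of $R$, such that for $|z|\geq R$,
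 \[
    |p(z)|\ \leq\ C\prod_{i\geq1,\ |z^i|\leq R}\frac{4|z|}{\max(1,|z^i|)}\ \leq\ C\,\Bigl(\frac{|z|}{R}\Bigr)^q e^{N_c(4R)}\,.
 \]
 By~\eqref{Eq:psi}, we also have $|\psi_k(z)|\leq e^{\epsilon|\re z|}e^{-k}(R/|z|)^k$.
 Consequently,
 \[
    |p(z)\psi_k(z)|\ \leq\ C\,(2R)^K\,e^{N_c(4R)-k}\,h(z)\qquad\mbox{for $|z|\geq R$.}
 \]
 Now apply~\eqref{Eq:EJ} to $p\psi_k$.
 As $p(z^0)=1$ and $p$ vanishes at the other points with $|z^i|\leq R$, we obtain
 \[
    |\mu(x^0)|\,|\psi_k(z^0)|\ \leq\ C\,(2R)^K\,e^{N_c(4R)-k}\,S\,.
 \]
 The left side tends to $|\mu(x^0)|>0$.

 In both cases $N_c(4R)\geq k-O(\log R)$, so we may take $\kappa=\epsilon/(4en)$.
\end{proof}

\begin{example}
 The line $w=z$ in $\CC\times\CC^\times$ gives the equation $ce^z=z$, for which $N_c(R)\sim R/\pi$.
 Thus the order of growth in Theorem~\ref{Th:growth} cannot be improved.
 The rotund surface $z_1=0$, $z_2=w_1$ meets every $\Gamma_c$ in exactly one point, so the hypothesis on subtori cannot be dropped.
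 This surface is not free.\hfill$\diamond$
\end{example}

\begin{corollary}\label{C:infinite}
 Let $V\subset G$ be free and rotund of dimension $n$.
 For almost every $c\in T$, the set $V\cap\Gamma_c$ is empty or infinite.
\end{corollary}

\begin{proof}
 We use induction on $n$.
 By Theorem~\ref{Th:growth}, we may assume that a subtorus preserves $V$.
 After a change of coordinates in $GL_n(\ZZ)$, the variety $V$ is invariant under scaling $w_n$.
 Then $n\geq2$, for otherwise $z_1$ would be constant on $V$.
 Let $M$ be the projection to the first $n{-}1$ coordinates.
 The variety $V'=M{\cdot}V$ is free and rotund of dimension $n{-}1$.

 The image of $V$ contains a dense Zariski open subset of $V'$.
 For almost every $c=(c',c_n)$, each point of $V'\cap\Gamma_{c'}$ therefore lifts to a point $(z,w)$ of $V$.
 Replacing $w_n$ by $c_ne^{z_n}$ gives a lift in $V\cap\Gamma_c$.
 So $V\cap\Gamma_c$ maps onto $V'\cap\Gamma_{c'}$, and the result follows by induction.
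\end{proof}

\section{Zariski density}\label{S:dense}

\begin{theorem}\label{Th:dense}
 Let $V\subset G$ be free and perfectly rotund.
 For almost every $c\in T$, the set $V\cap\Gamma_c$ is empty or Zariski dense in $V$.
\end{theorem}

For $n=1$ this is Corollary~\ref{C:infinite}.
For the rest of this section, $V$ is free and perfectly rotund and $n\geq2$.
We regard the points of $V\cap\Gamma_c$ as functions of $c$ and show that infinitely many of them are algebraically independent.
We first determine the linear relations that could hold among them.
The group law of $G$ is written additively.

\begin{lemma}\label{L:stabilizer}
 The stabilizer of $V$ in $G$ is $L\times H$, where $H$ is finite and $L$ is a linear subspace containing no nonzero rational vector.
 It has dimension less than $n$, and it meets $\Gamma_1$ in a finite set.
\end{lemma}

\begin{proof}
 Every algebraic subgroup of $G$ is a product $L\times H$.
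 Suppose that a nonzero vector $\rho\in\ZZ^n$ lies in $L$ or in the Lie algebra of $H$.
 A matrix $M$ of rank $n{-}1$ with $M\rho=0$ then has $\dim M{\cdot}V\leq n{-}1$, contrary to perfect rotundity.
 This proves the first statement, and shows that $L\neq\CC^n$.
 Two points of $(L\times H)\cap\Gamma_1$ with the same image in $H$ differ by an element of $L\cap2\pi i\ZZ^n=\{0\}$.
\end{proof}

If $A$ is a nonsingular integer matrix, then $A{\cdot}V$ is again free and perfectly rotund, and so Lemma~\ref{L:stabilizer} applies to it.

\begin{lemma}\label{L:sums}
 Let $q$ be a positive integer and let $A_1,\dotsc,A_r$ be $n\times n$ integer matrices.
 If $q{\cdot}V$ is a translate of the closure of $A_1{\cdot}V+\dotsb+A_r{\cdot}V$, then exactly one $A_j$ is nonzero.
\end{lemma}

\begin{proof}
 Suppose that $A_j$ has rank $s$ with $0<s<n$.
 Choose $M$ of rank $n-s$ with $MA_j=0$.
 Through a general point of $q{\cdot}V$ there passes a translate of $A_j{\cdot}V$ contained in $q{\cdot}V$.
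 It has dimension greater than $s$ and is contracted by $M$.
 Then $\dim(qM){\cdot}V<n-s$, contrary to rotundity.
 So each $A_j$ is zero or nonsingular, and they are not all zero.

 Suppose that $A_1$ and $A_2$ are nonsingular.
 Fix a point in each of the remaining summands.
 As $y$ ranges over $A_2{\cdot}V$, the $n$-dimensional varieties $A_1{\cdot}V+y$ all lie in one translate of $q{\cdot}V$, and so they coincide.
 The stabilizer of $A_1{\cdot}V$ then has dimension at least $n$, contrary to Lemma~\ref{L:stabilizer}.
\end{proof}

Let $c$ be regular.
Each point of $V\cap\Gamma_c$ extends to a unique germ at $c$ of a holomorphic section of $\delta$, which we call a \emph{branch}.
The next proof uses the predimension calculus of~\cite{BK,Zilber}.

\begin{lemma}\label{L:independent}
 Suppose that $c$ is regular and $V\cap\Gamma_c$ is infinite.
 For every $r$ there are branches $x^1,\dotsc,x^r$ such that the germ $(x^1,\dotsc,x^r)$ lies in no proper subvariety of $V^r$.
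\end{lemma}

\begin{proof}
 Let $\zeta=(\zeta_1,\dotsc,\zeta_n)$ be germs at $c$ of logarithms of the coordinates of $T$.
 The field $\Bbbk=\CC(\zeta,e^\zeta)$ has transcendence degree $2n$.
 Consider the $\QQ$-vector space of holomorphic germs at $c$ modulo $\CC+\QQ\zeta_1+\dotsb+\QQ\zeta_n$.
 For a subspace $U$ with a basis represented by germs $u=(u_1,\dotsc,u_s)$, set
 \[
    d(U)\ =\ \trdeg_\Bbbk\Bbbk(u,e^u)-s\,.
 \]
 This does not depend on the choices, and $d(U)\geq0$ by Proposition~\ref{P:Ax} applied to $(\zeta,u)$.
 Submodularity of transcendence degree gives $d(U+U')+d(U\cap U')\leq d(U)+d(U')$.
 Hence the subspaces with $d(U)=0$ are closed under sums and intersections.

 Let $x=(z,w)$ be a branch, so that $w=e^{\zeta+z}$.
 Its image is open in $V$.
 Let $U_x$ be the span of the coordinates of $z$.
 We claim that $\dim U_x=n$.
 Suppose that $\langle\ell,z\rangle-\langle k,\zeta\rangle$ is constant, with $\ell,k\in\ZZ^n$.
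 Then $d\log w^k=d\langle\ell+k,z\rangle$ on $V$.
 The differential of a rational function has no residues, so $w^k$ has no zeros or poles on a smooth projective model of $V$ and is constant.
 Freeness gives $k=0$ and then $\ell=0$, which proves the claim.

 As $\Bbbk(z,e^z)=\Bbbk(x)$ has transcendence degree at most $n$ over $\Bbbk$, it follows that $d(U_x)=0$ and that $x$ is a generic point of $V$ over $\Bbbk$.
 The subspace of $U_x$ spanned by the coordinates of $Mz$ therefore has $d=\dim M{\cdot}V-\rank M$.
 By perfect rotundity, the only subspaces of $U_x$ with $d=0$ are $0$ and $U_x$.
 Consequently, $U_x$ either lies in a given finite sum of spaces $U_{x^j}$ or meets it trivially.

 If the sum $U_{x^1}+\dotsb+U_{x^r}$ is direct, then it has dimension $rn$ and $d=0$, so $(x^1,\dotsc,x^r)$ is a generic point of $V^r$ over $\Bbbk$.
 It remains to show that such a direct sum never contains every $U_x$.

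 Suppose that it does, and write $x^j=(z^j,w^j)$.
 Any branch $x=(z,w)$ then satisfies
 \[
    z\ =\ A_0\zeta+A_1z^1+\dotsb+A_rz^r+\gamma
 \]
 for some rational matrices $A_j$ and some $\gamma\in\CC^n$.
 Let $q$ be a common denominator of the $A_j$ and set $B=I+A_0-A_1-\dotsb-A_r$.
 Since $w=e^{\zeta+z}$ and $w^j=e^{\zeta+z^j}$, we have the identity
 \[
    q\,x\ =\ (qA_1)x^1+\dotsb+(qA_r)x^r+(qA_0\zeta,e^{qB\zeta})+(q\gamma,e^{q\gamma})
 \]
 in $G$.
 The left side is a generic point of $q{\cdot}V$, and $(x^1,\dotsc,x^r,(\zeta,e^\zeta))$ is a generic point of $V^r\times G$ over $\CC$.
 So $q{\cdot}V$ is a translate of the closure of
 \[
    (qA_1){\cdot}V+\dotsb+(qA_r){\cdot}V+\bigl(A_0\CC^n\times\exp(B\CC^n)\bigr)\,.
 \]
 The last summand is a subgroup, which thus stabilizes $q{\cdot}V$.
 By Lemma~\ref{L:stabilizer}, $A_0=B=0$, and so $A_1+\dotsb+A_r=I$.
 By Lemma~\ref{L:sums}, one $A_j$ equals $I$ and the others vanish.

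 Thus $x=x^j+(\gamma,e^\gamma)$.
 As $x^j$ is generic in $V$, the point $(\gamma,e^\gamma)\in\Gamma_1$ stabilizes $V$.
 By Lemma~\ref{L:stabilizer} there are only finitely many such points, and hence only finitely many branches.
 This contradicts our hypothesis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Th:dense}]
 For each positive integer $D$, let $p_1,\dotsc,p_r$ be a basis for the restrictions to $V$ of the polynomials in $(z,w)$ of degree at most $D$.
 The determinant $\Delta_D=\det(p_i(x^j))$ is a nonzero regular function on $V^r$.
 Let $V^\circ$ be the set of smooth points of $V$ at which $\Omega\neq0$, and set
 \[
    Z_D\ =\ \{(x^1,\dotsc,x^r)\in(V^\circ)^r\mid\delta(x^1)=\dotsb=\delta(x^r)\}\,.
 \]
 This complex manifold has countably many connected components, and its map to $T$ is a local biholomorphism.
 On each component where $\Delta_D$ does not vanish identically, its zero set has null image in $T$.
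 Let $E$ be the union of these images over all $D$ and all such components.
 It is a null set.

 By Corollary~\ref{C:infinite}, it suffices to consider a regular value $c\notin E$ for which $V\cap\Gamma_c$ is infinite.
 For each $D$, Lemma~\ref{L:independent} gives a point of $Z_D$ over $c$ near which $\Delta_D$ does not vanish identically.
 As $c\notin E$, the determinant $\Delta_D$ is nonzero at this point.
 So a polynomial of degree at most $D$ that vanishes on $V\cap\Gamma_c$ vanishes on $V$.
 Since $D$ is arbitrary, $V\cap\Gamma_c$ is Zariski dense in $V$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AKM}
V.~Aslanyan, J.~Kirby, and V.~Mantova, \emph{A geometric approach to some systems of exponential equations}, Int. Math. Res. Not. (2023), arXiv:2105.12679.

\bibitem{Ax}
J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. (2) \textbf{93} (1971), 252--268.

\bibitem{BK}
M.~Bays and J.~Kirby, \emph{Pseudo-exponential maps, variants, and quasiminimality}, Algebra Number Theory \textbf{12} (2018), 493--549.

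\bibitem{BM}
W.~D. Brownawell and D.~W. Masser, \emph{Zero estimates with moving targets}, J. Lond. Math. Soc. (2) \textbf{95} (2017), 441--454.

\bibitem{DD}
C.~D'Andrea and A.~Dickenstein, \emph{Toric Euler--Jacobi vanishing theorem and zeros at infinity}, arXiv:2601.13977.

\bibitem{DM}
L.~van~den Dries and C.~Miller, \emph{On the real exponential field with restricted analytic functions}, Israel J. Math. \textbf{85} (1994), 19--56.

\bibitem{EL}
L.~Ein and R.~Lazarsfeld, \emph{Singularities of theta divisors and the birational geometry of irregular varieties}, J. Amer. Math. Soc. \textbf{10} (1997), 243--258.

\bibitem{EV}
H.~Esnault and E.~Viehweg, \emph{Lectures on vanishing theorems}, DMV Seminar, vol.~20, Birkh\"auser, 1992.

\bibitem{Gallinaro}
F.~Gallinaro, \emph{Exponential sums equations and tropical geometry}, Selecta Math. (N.S.) \textbf{29} (2023).

\bibitem{GL}
M.~Green and R.~Lazarsfeld, \emph{Deformation theory, generic vanishing theorems, and some conjectures of Enriques, Catanese and Beauville}, Invent. Math. \textbf{90} (1987), 389--407.

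\bibitem{Griffiths}
P.~Griffiths, \emph{Variations on a theorem of Abel}, Invent. Math. \textbf{35} (1976), 321--390.

\bibitem{Khovanskii}
A.~G. Khovanskii, \emph{Newton polyhedra and the Euler--Jacobi formula}, Russian Math. Surveys \textbf{33} (1978), no.~6, 237--238.

\bibitem{Kirby}
J.~Kirby, \emph{Blurred complex exponentiation}, Selecta Math. (N.S.) \textbf{25} (2019).

\bibitem{MM}
V.~Mantova and D.~Masser, \emph{Polynomial-exponential equations---some new cases of solvability}, Proc. Lond. Math. Soc. (3) \textbf{129} (2024).

\bibitem{Polya}
G.~P\'olya, \emph{Geometrisches \"uber die Verteilung der Nullstellen gewisser ganzer transzendenter Funktionen}, Sitzungsber. Bayer. Akad. Wiss. (1920), 285--290.

\bibitem{Zilber}
B.~Zilber, \emph{Pseudo-exponentiation on algebraically closed fields of characteristic zero}, Ann. Pure Appl. Logic \textbf{132} (2005), 67--95.

\end{thebibliography}

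\end{document}
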